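\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\GF}{GF}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\del}{\backslash}

\newenvironment{subproof}[1][\proofname]{%
  \begin{proof}[Subproof:]%
}{%
  \end{proof}%
}

\begin{document}

\title{Large claws in matroids of girth five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B35}
\keywords{matroids, claws, girth, unavoidable flats}

\begin{abstract}
A \emph{claw} of a matroid is a flat that is also an independent set. Geelen conjectured that matroids of girth at least five and sufficiently large rank have arbitrarily large claws. We show that a simple matroid with rank $r$, with $n \ge 2$ elements and with no four-element circuit has a claw of size at least $r/(2+\log_2\log_2 n)$. This proves the conjecture for all matroids with at most $2^{2^{o(r)}}$ elements. We do not settle it for larger matroids.

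If a fixed uniform minor is also excluded, we find a claw of size $(1-o(1))r/\log_2 r$, which is optimal up to the logarithm. At the cost of a constant factor, the four-element circuit can be replaced in these results by the cycle matroid of any bipartite graph, and of no other graph.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that a simple matroid with no four-element circuit has a large independent flat, unless its size is doubly exponential in its rank. Our matroids are finite and need not be representable. Terminology follows [\ref{oxley}], and logarithms are to base $2$.

A \emph{claw} of a matroid $M$ is a set that is both independent and a flat, and a \emph{$k$-claw} is a claw with $k$ elements. For simple $M$, write $\sigma(M)$ for the size of a largest claw. Subsets of claws are claws, so $\sigma(M) \le s$ exactly when $M$ has no $(s+1)$-claw. The \emph{girth} of $M$ is the size of a smallest circuit, and is infinite if there is none.

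Large rank does not force a large claw: projective geometries have no $2$-claw, and binary affine geometries have no $3$-claw. These examples have girth three and four respectively. Geelen conjectured that there are no such examples of larger girth.

\begin{conjecture}[{[\ref{geelen}], Conjecture 15; see [\ref{ge}], Section 5.3}]\label{girthconj}
For all $s \ge 1$, every matroid of girth at least five and sufficiently large rank has an $s$-claw.
\end{conjecture}

Geelen and Kroeker [\ref{gkprime}] proved this for matroids representable over a fixed prime field. The work of Geelen, Kroeker and Nelson [\ref{gkn}] extends this to each fixed finite field. Recently Ge ([\ref{ge}], Corollary 5.3) extended it further, with no explicit bound on the rank, to the matroids that omit a fixed uniform minor. For complex-representable matroids, the conclusion holds with simplicity in place of the girth hypothesis [\ref{gkcomplex}].

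For general matroids, the best bound that we know of is due to Nelson and Norin [\ref{nnorin}]. Their theorem implies that a simple matroid with rank $r \ge 1$ and $n$ elements has a claw of size at least $r/\log(n+1)$. This is attained by binary projective geometries, and it gives only a constant when $n$ is exponential in $r$. We show that excluding four-element circuits gains a second logarithm.

\begin{theorem}\label{loglog}
If $M$ is a simple rank-$r$ matroid with $n \ge 2$ elements and no four-element circuit, then
\[\sigma(M) \ge \frac{r}{2+\log\log n}.\]
\end{theorem}

Thus Conjecture~\ref{girthconj} holds for matroids with at most $2^{2^{o(r)}}$ elements, even if triangles are allowed. This falls short of the full conjecture, which asks for a bound that does not involve $n$.

Any proof of the full conjecture must use finiteness in some way. Indeed, start with a free matroid of rank $r \ge 4$, and keep adding elements freely to $4$-claws, so that each $4$-claw that arises is eventually treated. No circuit with fewer than five elements is ever created. The limit is an infinite matroid of rank $r$ and girth five that has no $4$-claw.

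Theorem~\ref{loglog} is a special case of our main result. For an integer $a \ge 1$ and a set $X \subseteq E(M)$, let $\tau_a(X)$ be the least number of sets of rank at most $a$ whose union contains $X$. Write $\tau_a(M)$ for $\tau_a(E(M))$; if $M$ is simple, then $\tau_1(M) = |E(M)|$. For $t \ge 2$, let
\[c_t = (t-1)(2t-3).\]
Note that $c_2 = 1$, and that $M(K_{2,2})$ is the four-element circuit.

\begin{theorem}\label{main}
Let $s,a \ge 1$, $t \ge 2$ and $k \ge 0$ be integers, and let $M$ be a simple matroid with no $(s+1)$-claw and no $M(K_{t,t})$-restriction. If $r(M) > c_t s(a+k)$, then $\tau_a(M) \ge 2^{2^k}$.
\end{theorem}

The closest earlier result is Lemma 2.6 of [\ref{ge}]. It excludes no restriction, and gives the singly exponential bound $\tau_a(M) \ge 2^{\ceil{r(M)/s}-a}$.

The proof has parallels with the structure theorem of Nelson and Nomoto [\ref{nn}] for binary matroids with no $3$-claw. They study such a matroid through the cosets of a flat. Outside three basic classes, they find a \emph{decomposer}: a nontrivial flat of the ambient geometry, each of whose cosets is either full or empty. A decomposer expresses the matroid as a \emph{lift-join}, and this has two consequences in [\ref{nn}]. Sizes multiply across the decomposer, which gives their density theorem. Also, any two full cosets contain a four-element circuit $\{x,x+w,y,y+w\}$, which is why lift-joins create no new claws ([\ref{nn}], Lemma 2.4).

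These two consequences have analogues in our setting. An abstract matroid has no translations, but a maximal claw is a usable substitute, since it gives every element outside it a partner. Take a coset $P$ of a flat $F$, and move each element of $P$ to its partner. If two of the partners lie in a common coset of $F$, then we see the same four-element circuit as in a lift-join. Otherwise, we have found $|P|$ new cosets. Multiplying, we obtain a slightly larger flat for which the least size of a coset has been squared.

The use of maximal claws is taken from [\ref{nnorin}], where it doubles the sizes of the cosets, and it was adapted to covering numbers in [\ref{ge}]. Our counting of partners is in the spirit of the K\H{o}v\'ari--S\'os--Tur\'an theorem [\ref{kst}]. Excluding squares also leads to a doubly logarithmic bound for flag complexes, in work of Constantinescu, Kahle and Varbaro [\ref{ckv}].

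\subsection*{Uniform minors}

A matroid that omits a uniform minor can have arbitrarily many elements for its rank, but its covering number is only singly exponential. Theorem~\ref{main} therefore applies, and gives a claw of nearly linear size.

\begin{theorem}\label{uniform}
Let $1 \le a < b$ and $t \ge 2$ be integers. If $M$ is a simple matroid of rank $r \ge 1$ with no $U_{a+1,b}$-minor and no $M(K_{t,t})$-restriction, then
\[\sigma(M) \ge \frac{r}{c_t\left(a+1+\log(ar\log b)\right)}.\]
\end{theorem}

For $t = 2$ and fixed $a,b$, the bound is $(1-o(1))r/\log r$. This recovers the cases of Conjecture~\ref{girthconj} obtained in [\ref{ge},\ref{gkprime},\ref{gkn}], with a bound that is within a logarithmic factor of the trivial upper bound $r$. The theorem also lets $a$ and $b$ grow quickly with $r$. For fixed $s$ and large $r$, it shows that a rank-$r$ matroid of girth at least five with no $(s+1)$-claw has a $U_{a+1,b}$-minor, where $a = \floor{r/(3s)}$ and $b = \lfloor 2^{2^{r/(3s)}} \rfloor$.

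\subsection*{Excluding a graphic matroid}

It is natural to ask which graphs can take the place of $K_{t,t}$ in Theorem~\ref{main}. The answer is exactly the bipartite ones.

\begin{theorem}\label{dichotomy}
Let $H$ be a simple graph, and let $s \ge 2$.
\begin{itemize}
\item If $H$ is bipartite, then there exists $\varepsilon > 0$ such that, for all large $r$, every simple rank-$r$ matroid with no $(s+1)$-claw and no $M(H)$-restriction has at least $2^{2^{\varepsilon r}}$ elements.
\item If $H$ is not bipartite, then for all $r \ge 1$ there is such a matroid with only $2^{r-1}$ elements.
\end{itemize}
\end{theorem}

\subsection*{Larger girth}

The bound in Theorem~\ref{loglog} improves as the girth grows.

\begin{theorem}\label{highgirth}
Let $m \ge 1$ be an integer. If $M$ is a rank-$r$ matroid with $n \ge 2$ elements and girth greater than $4m$, then
\[\sigma(M) \ge r\left(3+\frac{\log\log n}{\log(m+1)}\right)^{-1}.\]
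\end{theorem}

A simple rank-$r$ matroid over $\GF(q)$ has fewer than $q^r$ elements. Hence, for fixed $q$ and $0 < \varepsilon \le 1$, a $\GF(q)$-representable matroid of girth at least $r^{\varepsilon}$ has a claw of size at least $(\varepsilon/4-o(1))r$. We expect that girth five already suffices for a linear bound.

\begin{conjecture}
For each prime power $q$ there exists $c > 0$ such that every $\GF(q)$-representable matroid $M$ of girth at least five satisfies $\sigma(M) \ge c\,r(M)$.
\end{conjecture}

\section{Preliminaries}

Throughout this section and the next, $M$ is a simple matroid with ground set $E$, rank function $r$ and closure operator $\cl$. Sets $X$ and $Y$ are \emph{skew} if $r(X \cup Y) = r(X)+r(Y)$. We use the standard fact that $\cl(X) \cap \cl(Y) = \cl(X \cap Y)$ whenever $X \cup Y$ is independent.

\subsection*{Cosets}

A \emph{coset} of a flat $F$ is a set of the form $\cl(F \cup \{x\}) \del F$, where $x \in E \del F$. The cosets of $F$ are the parallel classes of $M/F$, so they partition $E \del F$. For a binary matroid, they are the nonempty intersections of $E$ with the cosets in the sense of [\ref{nn}].

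If $P$ is a coset of $F$, then $F \cup P$ is a flat of rank $r(F)+1$. The cosets of the empty flat are the singletons. If $F \subseteq F'$ are flats, then each coset of $F'$ is a union of cosets of $F$.

The next lemma, which supplies the partners mentioned in the introduction, is essentially an observation from [\ref{nnorin}]. The empty set is a claw skew to every flat, so a claw $S$ as in the lemma always exists.

\begin{lemma}\label{partner}
Let $F$ be a flat, and let $S$ be maximal among the claws that are skew to $F$. If $z \in E \del \cl(F \cup S)$, then the coset of $S$ containing $z$ has at least two elements.
\end{lemma}
\begin{proof}
The set $S \cup \{z\}$ is independent and skew to $F$. By the maximality of $S$, it is not a flat.
\end{proof}

\subsection*{Grids}

Let $F$ and $G$ be skew flats, and let $Q$ be a coset of $\cl(F \cup G)$. Call the cosets of $F$ contained in $Q$ \emph{rows}, and the cosets of $G$ contained in $Q$ \emph{columns}. Each element of $Q$ lies in exactly one row and exactly one column. The \emph{grid} $\Gamma(F,G,Q)$ is the bipartite graph whose two vertex classes are the rows and the columns, and whose edge set is $Q$, where each element joins its row to its column.

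\begin{lemma}[Grid Lemma]\label{grid}
Let $\Gamma = \Gamma(F,G,Q)$ be a grid. Then
\begin{enumerate}[(i)]
\item\label{g1} $\Gamma$ is a simple graph,
\item\label{g2} the edge set of each cycle of $\Gamma$ is dependent in $M$, and
\item\label{g3} the edge set of each $4$-cycle of $\Gamma$ is a circuit of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be a nonempty subset of $Q$ that meets $i$ rows and $j$ columns. Then $r(X \cup F) \le r(F)+i$ and $r(X \cup G) \le r(G)+j$. Since $F$ and $G$ are skew, we also have $r(X \cup F \cup G) = r(F)+r(G)+1$. Submodularity gives
\[r(X) \le r(X \cup F)+r(X \cup G)-r(X \cup F \cup G) \le i+j-1.\]
Two parallel edges of $\Gamma$ would therefore form a set of rank at most $1$, which is impossible as $M$ is simple. This gives (\ref{g1}). A cycle with $2i$ edges meets $i$ rows and $i$ columns, so has rank at most $2i-1$, which gives (\ref{g2}).

Finally, among any three edges of a $4$-cycle, two lie in a common row $P$, and the third lies outside the flat $F \cup P$. The three edges are thus independent, and (\ref{g3}) follows from (\ref{g2}).
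\end{proof}

A complete bipartite subgraph of a grid may have small rank in $M$. When its rank is as large as possible, we can identify the matroid on it.

\begin{lemma}\label{biclique}
Let $X$ be the edge set of a $K_{t,t}$-subgraph of a grid. If $r(X) \ge 2t-1$, then $M|X \cong M(K_{t,t})$.
\end{lemma}
\begin{proof}
By Lemma~\ref{grid}(\ref{g3}), each three-edge path in $X$ spans, in $M$, the edge of $X$ that joins its ends. By induction on the length, the same holds for every path of odd length in $X$. Each spanning tree of the subgraph therefore spans $X$ in $M$. Since such a tree has $2t-1$ edges, it is a basis of $M|X$. So every forest in $X$ is independent in $M$, while every cycle is dependent by Lemma~\ref{grid}(\ref{g2}).
\end{proof}

\subsection*{Covering numbers}

Suppose that we have a chain of flats in which the cosets branch at each step. Multiplying the branching factors gives a lower bound on the size of a coset of the last flat. We need to know that covering by sets of rank $a$, rather than by points, costs only the largest $a-1$ factors. The argument is modelled on the proof of Lemma 2.6 of [\ref{ge}].

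\begin{lemma}\label{branching}
Let $\varnothing = F_0 \subseteq F_1 \subseteq \dotsb \subseteq F_j$ be flats, and let $1 \le \nu_0 \le \dotsb \le \nu_{j-1}$ be real numbers. Suppose, for all $0 \le i < j$, that each coset of $F_{i+1}$ contains at least $\nu_i$ cosets of $F_i$. Let $w_i = \nu_0\nu_1 \dotsm \nu_{i-1}$ for $1 \le i \le j$, and let $w_i = 1$ for $i \le 0$. Then
\[\tau_a(P) \ge w_{j-a+1}\]
for every coset $P$ of $F_j$ and every integer $a \ge 1$.
\end{lemma}
\begin{proof}
For each $0 \le i \le j$ and each coset $P$ of $F_i$, we construct a probability measure $\mu_P$ on $P$ such that
\[\mu_P(A) \le 1/w_{i-a+1} \quad \text{whenever $a \ge 1$ and $A \subseteq P$ has rank at most $a$.}\]
The case $i = j$ implies the lemma. If $i = 0$, then $P$ is a singleton and the required upper bound is $1$.

Let $i < j$, let $Q$ be a coset of $F_{i+1}$, and let $\mu_Q$ be the average of the measures $\mu_P$ over the cosets $P$ of $F_i$ that are contained in $Q$. Let $A \subseteq Q$ have rank at most $a$. We must show that $\mu_Q(A) \le 1/w_{i-a+2}$, so we may assume that $i-a+1 \ge 0$.

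If $A$ meets at most one coset of $F_i$, then
\[\mu_Q(A) \le \frac{1}{\nu_i w_{i-a+1}} \le \frac{1}{\nu_{i-a+1}w_{i-a+1}} = \frac{1}{w_{i-a+2}}.\]
Otherwise $a \ge 2$, and for each coset $P \subseteq Q$ of $F_i$, the set $A$ has an element outside the flat $F_i \cup P$. Thus $r(A \cap P) \le a-1$, and so $\mu_P(A \cap P) \le 1/w_{i-a+2}$. Averaging over $P$ gives the bound.
\end{proof}

In the other direction, we use a theorem of Geelen and Kabell.

\begin{theorem}[{[\ref{gkabell}]}]\label{kabell}
Let $1 \le a < b$ be integers. If $N$ is a matroid with $r(N) > a$ and with no $U_{a+1,b}$-minor, then $\tau_a(N) \le \binom{b-1}{a}^{r(N)-a}$.
\end{theorem}

\section{Scattering a coset}

We now prove the lemma that drives the growth. It shows that, after a small extension of a flat $F$, each coset $P$ of $F$ that remains outside is accompanied by many others. For $t = 2$, it says that there are at least $|P|$ others.

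\begin{lemma}\label{scatter}
Let $s \ge 1$ and $t \ge 2$, and suppose that $M$ has no $(s+1)$-claw and no $M(K_{t,t})$-restriction. For every flat $F$, there is a flat $F' \supseteq F$ with $r(F') \le r(F)+(t-1)s$ that has the following property. If $Q$ is a coset of $F'$ and $P \subseteq Q$ is a coset of $F$, then $Q$ contains at least
\[1+\tau_{t-1}(P)^{1/(t-1)}\]
cosets of $F$.
\end{lemma}
\begin{proof}
For $\ell = 1,\dotsc,t-1$ in turn, let $S_\ell$ be maximal among the claws that are skew to $\cl(F \cup S_1 \cup \dotsb \cup S_{\ell-1})$. Let $S = S_1 \cup \dotsb \cup S_{t-1}$, let $G = \cl(S)$, and let $F' = \cl(F \cup G)$. By construction, the sets $S_\ell$ are disjoint, the set $S$ is independent, and $G$ is skew to $F$. Moreover, $r(F') = r(F)+|S| \le r(F)+(t-1)s$.

Let $Q$ and $P$ be as in the statement. Let $\Gamma = \Gamma(F,G,Q)$, and let $N$ be the number of its rows. We must show that $\tau_{t-1}(P) \le (N-1)^{t-1}$.

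Let $z \in P$. Since $z \notin F'$, Lemma~\ref{partner} gives, for each $\ell$, an element $y_\ell(z) \ne z$ that lies in the same coset of $S_\ell$ as $z$. Define
\[Y(z) = \{z,y_1(z),\dotsc,y_{t-1}(z)\}.\]
Since $S_\ell \subseteq G$ for each $\ell$, the set $Y(z)$ is contained in the column of $z$.

\begin{claim}\label{independent}
For each $z \in P$, the set $Y(z)$ has $t$ elements and is independent in $M/F$. In particular, its elements lie in distinct rows.
\end{claim}
\begin{subproof}
Let $B$ be a basis of $F$, so $B \cup S \cup \{z\}$ is independent. For each $\ell$, let $Z_\ell = \cl(B \cup (S \del S_\ell) \cup \{z\})$. Then
\[Z_\ell \cap \cl(S_\ell \cup \{z\}) = \cl(\{z\}) = \{z\},\]
and so $y_\ell(z) \notin Z_\ell$. However, $Z_\ell$ contains $F$, contains $z$, and contains $y_{\ell'}(z)$ for all $\ell' \ne \ell$. Since also $z \notin F$, each term of the sequence $z,y_1(z),\dotsc,y_{t-1}(z)$ lies outside the flat spanned by $F$ and the earlier terms.
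\end{subproof}

Define the \emph{type} of $z \in P$ to be the sequence $(P_1,\dotsc,P_{t-1})$, where $P_\ell$ is the row containing $y_\ell(z)$. By \ref{independent}, no $P_\ell$ is equal to $P$, so there are at most $(N-1)^{t-1}$ types. The next claim thus completes the proof.

\begin{claim}
The elements of $P$ of any given type form a set of rank at most $t-1$.
\end{claim}
\begin{subproof}
Suppose that $\{z_1,\dotsc,z_t\} \subseteq P$ is a $t$-element independent set whose elements all have type $(P_1,\dotsc,P_{t-1})$. Let $X = Y(z_1) \cup \dotsb \cup Y(z_t)$. The rows $P,P_1,\dotsc,P_{t-1}$ are distinct by \ref{independent}. The columns of $z_1,\dotsc,z_t$ are distinct, because these elements share a row and $\Gamma$ is simple. The set $Y(z_i)$ consists of an edge from the column of $z_i$ to each of these $t$ rows. So $X$ is the edge set of a $K_{t,t}$-subgraph of $\Gamma$.

The elements $z_1,\dotsc,z_t$ all belong to $\cl(F \cup \{z_1\})$. By \ref{independent}, each $y_\ell(z_1)$ therefore lies outside the closure of
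\[\{z_1,\dotsc,z_t\} \cup \{y_1(z_1),\dotsc,y_{\ell-1}(z_1)\}.\]
It follows that $r(X) \ge t+(t-1)$. Now Lemma~\ref{biclique} gives $M|X \cong M(K_{t,t})$, contrary to hypothesis.
\end{subproof}

Hence $P$ is covered by at most $(N-1)^{t-1}$ sets of rank at most $t-1$, as required.
\end{proof}

\section{The main theorem}

Lemma~\ref{scatter} turns a large covering number into a large branching factor, and Lemma~\ref{branching} turns branching factors back into covering numbers. Alternating between the two proves Theorem~\ref{main}, which we restate.

\begin{theorem}
Let $s,a \ge 1$, $t \ge 2$ and $k \ge 0$ be integers, and let $M$ be a simple matroid with no $(s+1)$-claw and no $M(K_{t,t})$-restriction. If $r(M) > c_t s(a+k)$, then $\tau_a(M) \ge 2^{2^k}$.
\end{theorem}
\begin{proof}
Let $F_0 = \varnothing$, and for each $i \ge 0$, let $F_{i+1}$ be the flat obtained by applying Lemma~\ref{scatter} to $F_i$. Thus $r(F_i) \le i(t-1)s$ for all $i$. Set $w_i = 1$ for $i \le 0$, and for $i \ge 0$ define
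\[\nu_i = 1+w_{i-t+2}^{1/(t-1)} \qquad \text{and} \qquad w_{i+1} = w_i\nu_i.\]
Both sequences are nondecreasing, and $w_1 = 2$. (For $t = 2$, the numbers $w_0,w_1,\dotsc$ are $1,2,6,42,1806,\dotsc$.)

\begin{claim}\label{branches}
For all $i \ge 0$, each coset of $F_{i+1}$ contains at least $\nu_i$ cosets of $F_i$.
\end{claim}
\begin{subproof}
Suppose inductively that the claim holds for all indices less than $i$. Lemma~\ref{branching}, applied to $F_0,\dotsc,F_i$, gives $\tau_{t-1}(P) \ge w_{i-t+2}$ for every coset $P$ of $F_i$. Each coset of $F_{i+1}$ contains such a $P$, so the claim follows from the choice of $F_{i+1}$.
\end{subproof}

\begin{claim}\label{squares}
$w_{i+2t-3} \ge w_i^2$ for all $i \ge 0$.
\end{claim}
\begin{subproof}
The ratio $w_{i+2t-3}/w_i$ is the product of the numbers $\nu_\ell$ with $i \le \ell \le i+2t-4$. All of these are at least $1$. The $t-1$ of them with $\ell \ge i+t-2$ satisfy $\nu_\ell \ge w_{\ell-t+2}^{1/(t-1)} \ge w_i^{1/(t-1)}$. So the ratio is at least $w_i$.
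\end{subproof}

Let $j = a+(2t-3)k$. Since $j \le (2t-3)(a+k)$, we have
\[r(F_j) \le j(t-1)s \le c_t s(a+k) < r(M),\]
and so $F_j$ has a coset $P$. By \ref{branches}, Lemma~\ref{branching} and \ref{squares},
\[\tau_a(M) \ge \tau_a(P) \ge w_{j-a+1} = w_{1+(2t-3)k} \ge w_1^{2^k} = 2^{2^k}. \qedhere\]
\end{proof}

\section{Corollaries}

It remains to prove the other results stated in the introduction. The first three follow from Theorem~\ref{main} by a choice of $k$, and the last uses the longer cycles of a grid.

\subsection*{Counting elements}

The case $t = 2$ of the following is Theorem~\ref{loglog}.

\begin{corollary}\label{general_loglog}
Let $t \ge 2$. If $M$ is a simple rank-$r$ matroid with $n \ge 2$ elements and no $M(K_{t,t})$-restriction, then
\[\sigma(M) \ge \frac{r}{c_t(2+\log\log n)}.\]
\end{corollary}
\begin{proof}
Let $k = 1+\floor{\log\log n}$, so $\tau_1(M) = n < 2^{2^k}$. Theorem~\ref{main}, with $a = 1$ and $s = \sigma(M)$, gives $r \le c_t\sigma(M)(1+k)$.
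\end{proof}

\subsection*{Uniform minors}

We restate and prove Theorem~\ref{uniform}.

\begin{theorem}
Let $1 \le a < b$ and $t \ge 2$ be integers. If $M$ is a simple matroid of rank $r \ge 1$ with no $U_{a+1,b}$-minor and no $M(K_{t,t})$-restriction, then
\[\sigma(M) \ge \frac{r}{c_t\left(a+1+\log(ar\log b)\right)}.\]
\end{theorem}
\begin{proof}
Since $\sigma(M) \ge 1$, we may assume that $r > a$. Let $k = 1+\floor{\log(ar\log b)}$, so $2^k > ar\log b$. By Theorem~\ref{kabell},
\[\tau_a(M) \le \tbinom{b-1}{a}^{r-a} \le b^{ar} < 2^{2^k}.\]
Theorem~\ref{main}, with $s = \sigma(M)$, now gives $r \le c_t\sigma(M)(a+k)$.
\end{proof}

\subsection*{Excluding a graphic matroid}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
If $H$ is bipartite, then it is a subgraph of $K_{t,t}$ for some $t \ge 2$, and a matroid with no $M(H)$-restriction has no $M(K_{t,t})$-restriction. If such a matroid is simple, has rank $r \ge 2$, has $n$ elements and has no $(s+1)$-claw, then Corollary~\ref{general_loglog} gives $\log\log n \ge r/(c_ts)-2$. So any positive $\varepsilon < 1/(c_ts)$ will do.

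If $H$ is not bipartite, then $M(H)$ has a circuit of odd size. The affine geometry $\AG(r-1,2)$ has no such circuit, so has no $M(H)$-restriction. It is simple, and has rank $r$ and $2^{r-1}$ elements. Any three of its elements span a fourth, namely their sum, so it has no $3$-claw.
\end{proof}

\subsection*{Larger girth}

Finally, we restate and prove Theorem~\ref{highgirth}.

\begin{theorem}
Let $m \ge 1$ be an integer. If $M$ is a rank-$r$ matroid with $n \ge 2$ elements and girth greater than $4m$, then
\[\sigma(M) \ge r\left(3+\frac{\log\log n}{\log(m+1)}\right)^{-1}.\]
\end{theorem}
\begin{proof}
Note that $M$ is simple, and let $s = \sigma(M)$. Say that a flat is \emph{$d$-thick} if each of its cosets has at least $d$ elements.

\begin{claim}\label{thick}
Let $d \ge 1$ be an integer, and let $F$ be a $d$-thick flat. There is a flat $F'$ with $r(F') \le r(F)+s$ that is both $d(d+1)$-thick and $(1+(d-1)^{m+1})$-thick.
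\end{claim}
\begin{subproof}
Let $S$ be maximal among the claws that are skew to $F$, and let $F' = \cl(F \cup S)$. Let $Q$ be a coset of $F'$, and let $\Gamma = \Gamma(F,S,Q)$. Each row of $\Gamma$ has degree at least $d$, and by Lemma~\ref{partner} each column has degree at least $2$. By Lemma~\ref{grid} and the girth of $M$, the graph $\Gamma$ is simple and has no cycle of length at most $4m$.

It follows that the non-backtracking walks of length at most $2m$ from a fixed row all end at distinct vertices. The walks of lengths $0$ and $2$ show that $\Gamma$ has at least $d+1$ rows, so $|Q| \ge d(d+1)$. This also gives the second bound when $d = 1$. If $d \ge 2$, then the walks of lengths $0$ and $2m$ show that $\Gamma$ has at least $1+d(d-1)^{m-1}$ rows, and so
\[|Q| \ge d+d^2(d-1)^{m-1} \ge 1+(d-1)^{m+1}. \qedhere\]
\end{subproof}

The empty flat is $1$-thick, so two applications of \ref{thick} give a $6$-thick flat of rank at most $2s$. By induction using the second bound in \ref{thick}, for each $j \ge 2$ there is a flat $F_j$ of rank at most $js$ that is $(1+2^{(m+1)^{j-2}})$-thick. Take
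\[j = 2+\ceil{\frac{\log\log n}{\log(m+1)}}.\]
A coset of $F_j$ would then have more than $n$ elements, so $F_j$ has no cosets. Thus $F_j = E(M)$ and $r \le js$, which gives the result.
\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{ckv}
A. Constantinescu, T. Kahle, M. Varbaro,
Linear syzygies, hyperbolic Coxeter groups and regularity,
Compositio Math. 155 (2019), 1076--1097.

\item\label{ge}
W. Ge,
Unavoidable flats in matroids excluding a uniform minor,
arXiv:2610.41096.

\item\label{geelen}
J. Geelen,
online post on Ramsey-type problems for matroids (2021), as quoted in [\ref{ge}].

\item\label{gkabell}
J. Geelen, K. Kabell,
The Erd\H{o}s--P\'osa property for matroid circuits,
J. Combin. Theory Ser. B 99 (2009), 407--419.

\item\label{gkprime}
J. Geelen, M. E. Kroeker,
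Unavoidable flats in matroids representable over prime fields,
Combinatorica 44 (2024).

\item\label{gkcomplex}
J. Geelen, M. E. Kroeker,
A Sylvester--Gallai-type theorem for complex-representable matroids,
Discrete Comput. Geom. 73 (2025).

\item\label{gkn}
J. Geelen, M. E. Kroeker, P. Nelson,
Unavoidable flats in $\GF(q)$-representable matroids,
arXiv:2610.22135.

\item\label{kst}
T. K\H{o}v\'ari, V. T. S\'os, P. Tur\'an,
On a problem of K. Zarankiewicz,
Colloq. Math. 3 (1954), 50--57.

\item\label{nn}
P. Nelson, K. Nomoto,
The structure of claw-free binary matroids,
arXiv:1807.11543.

\item\label{nnorin}
P. Nelson, S. Norin,
The smallest matroids with no large independent flat,
Electron. J. Combin. 28 (2021), arXiv:1909.02045.

\item\label{oxley}
J. G. Oxley,
Matroid Theory, second edition,
Oxford University Press (2011).

\end{list}

\end{document}
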